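\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\BB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The zeros of the Riemann zeta-function have excess one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take any limit in law of the zeros of the Riemann zeta-function, rescaled around a random height. We prove that, almost surely, the limiting configuration remains a uniqueness set for the Paley--Wiener space after the removal of one point, and becomes a zero set after the removal of two. Neither the Riemann Hypothesis nor the GUE conjecture is assumed. The same conclusion is obtained for every point process on the line that mimics the sine-process at some positive bandwidth.
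\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the main result}
Let $\BB_r$ be the space of entire functions of exponential type at most $\pi$ that belong to $L_r(\R)$. The Paley--Wiener space is $\PW=\BB_2$, and $\BB_1\subset\PW\subset\BB_\infty$. A \emph{configuration} is a locally finite multiset in $\C$, and vanishing on a configuration is understood with multiplicities. For a configuration $X$ having $\nu$ particles at the origin, set
$$
G_X(z)=z^\nu\lim_{r\to\infty}\prod_{\lambda\in X,\ 0<|\lambda|<r}\Big(1-\frac z\lambda\Big),
$$
provided the limit exists.

Almost every realization of the sine-process is a uniqueness set for $\PW$, by a theorem of Ghosh \cite{Gh}. Bufetov \cite{Buf} discovered that exactly one of its particles is superfluous: the sine-process has \emph{excess one}. Bourgade, Sodin and Zeitouni \cite{BSZ} found that the excess of $\mathrm{Sine}_\beta$ is $\lfloor\sqrt{2/\beta}\rfloor$, so the sine-process sits precisely at a jump of the excess.

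The sine-process is expected to describe the zeros of the Riemann zeta-function. We prove the excess theorem for these zeros themselves. Let $\tau$ be uniformly distributed on $[T/2,T]$, put $L=\log T$, and let
$$
X_T=\Big\{\frac L{2\pi}\Big(\gamma-\tau+i\big(\beta-\tfrac12\big)\Big)\Big\},
$$
where $\beta+i\gamma$ runs over the non-trivial zeros of $\zeta$. A \emph{zeta-process} is a limit in law, for the vague topology, of $X_T$ along a sequence $T\to\infty$. Every such sequence has a convergent subsequence, see Proposition \ref{prop-zeta}. The Riemann Hypothesis and the GUE conjecture would make the sine-process the only zeta-process. We use no unproved hypothesis. In particular, a zeta-process is not assumed to be real, simple, ergodic or unique.

\begin{theorem}\label{mainthm}
For every zeta-process and almost every realization $X$, the function $G_X$ is well-defined, and
\begin{enumerate}
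\item for any $\lambda\in X$, the only function in $\BB_\infty$ that vanishes on $X\setminus\lambda$ is zero;
\item for any two particles $\lambda_1,\lambda_2$ of $X$, the function $G_X(z)/\big((z-\lambda_1)(z-\lambda_2)\big)$ belongs to $\BB_1$.
\end{enumerate}
In particular, $X$ has excess one in $\PW$.
\end{theorem}

The proof also shows that excess one does not depend on the local statistics of a process. Write $\widehat f(u)=\int f(t)e^{-2\pi iut}dt$, $S_f=\sum_{\lambda\in X}f(\lambda)$ and $\overline S_f=S_f-\int f$. Borrowing a term from Hughes and Rudnick \cite{HR}, we call a point process on $\R$ \emph{mock-Gaussian} if there exists $B\in(0,1]$ with the following property. Whenever $f$ is a real Schwartz function with $\widehat f$ supported in $[-\eta,\eta]$ and $N$ is a natural number with $N\eta<B$, the sum $S_f$ converges absolutely, and $\overline S_f$ has the same $N$-th moment as a centred Gaussian variable of variance $\int|u||\widehat f(u)|^2du$.

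The sine-process is mock-Gaussian, see \cite{Sosh}. So, therefore, is every process that mimics it at some bandwidth in the sense of Lagarias and Rodgers \cite{LR2}. One example is the process on a shifted half-integer lattice that models the Alternative Hypothesis \cite{LR1}.

\begin{theorem}\label{thm-mock}
The conclusions of Theorem \ref{mainthm} hold for every mock-Gaussian point process on $\R$, with $\BB_1$ replaced by $\BB_r$ for any $r>1$.
\end{theorem}

Theorem \ref{thm-mock} contains the theorem of \cite{Buf}. A different general criterion, in terms of two- and four-point correlations of $G_X$, is given in \cite{Buf2}. It yields completeness with positive probability and needs a zero-one law to reach probability one. No zero-one law is used here.

Both theorems come from a description of the growth of $G_X$. Set $W_X(y)=\log|G_X(iy)|-\pi y$.

\begin{theorem}\label{thm-growth}
For every zeta-process and every mock-Gaussian process, the variable $W_X(R)/\sqrt{\frac12\log R}$ converges in law to the standard Gaussian as $R\to\infty$, and almost surely
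\begin{equation}\label{max}
\lim_{R\to\infty}\frac{\max_{|t|\le R}\log|G_X(t)|}{\log R}=1.
\end{equation}
For a zeta-process, and for $r=2$ as well as $r=\infty$, almost surely
\begin{equation}\label{fine}
\log\|G_X\|_{L_r[-R,R]}=\log R+W_X(R)+O\big((\log R)^{2/5}\big).
\end{equation}
\end{theorem}

For the sine-process, \eqref{max} is the asymptotic formula on the real axis asked for in \cite[Subsection 1.3]{Buf}; the constant is $1$, not the $\sqrt2$ printed there.

Theorem \ref{mainthm} has two immediate consequences. The first does not mention limit processes.

\begin{corollary}\label{cor-finite}
For every $\eps>0$ there is $R$ such that, for all large $T$, the following holds with probability at least $1-\eps$. If $f\in\BB_\infty$ satisfies $|f|\le1$ on $\R$ and vanishes at all but at most one of the particles of $X_T$ in the disc $|z|\le R$, then $|f|\le\eps$ in the unit disc.
\end{corollary}

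\begin{corollary}\label{cor-rigid}
For almost every realization $X$ of a zeta-process and every bounded set $D$ meeting $X$, we have
$$
\#(X\cap D)=1+\dim\{f\in\PW:\ f\text{ vanishes on }X\setminus D\}.
$$
In particular, every zeta-process is rigid in the sense of Ghosh and Peres \cite{GP}.
\end{corollary}

\subsection{Outline of the argument}
The excess depends on whether $G_X(t)/t$ is bounded, and \eqref{max} leaves this open. The fluctuation $W_X(R)$, of order $\sqrt{\log R}$, decides the matter. We must therefore estimate the maximum from below with an error $o(\sqrt{\log R})$, almost surely, while knowing only finitely many moments of each linear statistic.

We first isolate what the two settings have in common. Let $\Phi_\eta$ be the space of piecewise continuous functions $\varphi:[0,\infty)\to\C$ that vanish outside $[0,\eta]$ and for which $\varphi(u)/u$ is bounded. Set
$$
\|\varphi\|^2=\frac12\int_0^\infty|\varphi(u)|^2\frac{du}u,
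$$
and let $\xi_\infty$ be the centred real Gaussian process, $\R$-linear in $\varphi$, with $\E\,\xi_\infty(\varphi)^2=\|\varphi\|^2$. Write $e_z(u)=e^{2\pi iuz}$. Let $w_\delta$ be equal to $1$ on $[0,\delta]$, to $2-u/\delta$ on $[\delta,2\delta]$, and to $0$ beyond $2\delta$. For events depending on $T$, the symbol $\Prob^*$ denotes the upper limit of the probability as $T\to\infty$, \emph{with all other parameters fixed}.

Let $G_T\not\equiv0$ be random entire functions, and set $U_T(z)=\log|G_T(z)|-\pi\Im z$. We call the family $G_T$ \emph{admissible} if there are $B\in(0,1]$ and real random variables $\xi_T(\varphi)$, $\R$-linear in $\varphi\in\Phi_{B/3}$, with the following two properties.

\smallskip\noindent
(M) If $N$ is even and $N\eta<B$, then the joint moments of order at most $N$ of the variables $\xi_T(\varphi)$, $\varphi\in\Phi_\eta$, converge to those of $\xi_\infty$. These moments are bounded uniformly in $T$ and in $\varphi$ satisfying $|\varphi(u)|\le u$.

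\smallskip\noindent
(A) If $\delta\le B/16$ and $\Pi=\{x+iy:|x|\le R,\ y_1\le y\le y_2\}$ with $R\ge1$ and $y_1\ge2$, then
$$
\Prob^*\Big(\sup_{z,z'\in\Pi}\big|U_T(z)-U_T(z')-\xi_T\big(w_\delta(e_z-e_{z'})\big)\big|>1\Big)\le CR\,\delta^{-2}e^{-2\pi\delta y_1}.
$$

All our families of test functions have the form
\begin{equation}\label{family}
\varphi_z=\varphi_0+v\cdot(e_z-1),
\end{equation}
with $v$ bounded, piecewise continuous and compactly supported. Expanding $e_z$ in powers of $z$ and using (M) with $N=2$, we obtain a version of $z\mapsto\xi_T(\varphi_z)$ that is harmonic in $\C$. This version is always meant.

In the next three lemmas the family $G_T$ is admissible. Throughout, $n$ is a large integer and $R=e^n$, unless stated otherwise.

\begin{lemma}\label{lem-osc}
Outside an event with $\Prob^*\le Cn^{-2}$, we have
\begin{equation}\label{osc}
|U_T(x+iy)-U_T(iR)|\le n^{1/3}\quad\text{for }|x|\le R,\quad R\le y\le Re^{2n^{2/5}}.
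\end{equation}
\end{lemma}

\begin{lemma}\label{lem-high}
Outside an event with $\Prob^*\le Cn^{-2}$, we have
\begin{equation}\label{high}
\max_{R\le x\le2R}U_T(x+in^{12})\ge U_T(iR)+n-Cn^{2/5}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-clt}
Let $G\not\equiv0$ be a limit in law of $G_T$ along a sequence, and set $W(y)=\log|G(iy)|-\pi y$. For each $k$, as $n\to\infty$ through real values, the vector $\big(W(e^{jn})/\sqrt{n/2}\big)_{j\le k}$ converges in law to standard Brownian motion at the times $1,\dots,k$.
\end{lemma}

Upper bounds on the real axis need separate arguments in the two settings. For the zeta-function, write
$$
s(z)=\frac12-i\tau-\frac{2\pi iz}L,\qquad\zeta_T(z)=\zeta(s(z)),
$$
and set
\begin{equation}\label{GT}
G_T(z)=c_T\,\frac{s(z)-1}{s(0)-1}\,e^{-i\pi z}\zeta_T(z),
\end{equation}
where the random constant $c_T>0$ makes $\max_{|z|\le1}|G_T|=1$. The fraction only removes the pole, and it tends to $1$ locally uniformly. In any fixed disc, for large $T$, the zeros of $G_T$ are the particles of $X_T$.

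\begin{proposition}\label{prop-zeta}
The family \eqref{GT} is admissible, and it is tight for locally uniform convergence as $T\to\infty$. Every limit $G$ satisfies $|G(\bar z)|=|G(z)|$. Outside an event with $\Prob^*\le Cn^{-2}$, we have
\begin{equation}\label{meansq}
\int_0^R\int_{-R}^Re^{2U_T(x+iy)}\frac{dx\,dy}{1+y^2}\le\exp\big(2U_T(iR)+2n+2n^{2/5}\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-mock}
A mock-Gaussian process is the zero set of a random entire function $G$ of order at most $3/2$, with $|G(\bar z)|=|G(z)|$, such that the constant family $G_T=G$ is admissible. Almost surely,
\begin{equation}\label{mockup}
\max_{|t|\le R}\log|G(t)|\le W(R)+n+o(n).
\end{equation}
\end{proposition}

Section 2 derives the theorems from these statements. The lemmas are proved in Section 3, and the propositions in Sections 4 and 5.

Several ingredients come from earlier work. The reduction of uniqueness to growth goes back to Levin and is used in \cite{Buf2,BSZ}. Lemma \ref{lem-high} is a second moment argument with a barrier, after Bramson \cite{Br} and Kistler \cite{Ki}. Moving slightly off the axis, and replacing indicators by band-limited functions, are devices from the study of the maximum of $\zeta$ on short intervals \cite{ABBRS,ABR}; the first is also used at the jumps of the excess in \cite{BSZ}. Lemma \ref{lem-clt} is a relative of Selberg's central limit theorem, cf. \cite{Bo,Va}. Under the Riemann Hypothesis, the convergence of $X_T$ is related to that of $\zeta_T/\zeta_T(0)$ in \cite{NN}, following \cite{CNN}.

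\subsection{Further directions}
Since the process of \cite{LR1} also has excess one, Theorem \ref{mainthm} does not distinguish the GUE conjecture from the Alternative Hypothesis. We have not determined the growth of $\int_{-R}^R|G_X|^r$ for a zeta-process when $r<2$; the expected exponent is $1+r^2/4$. It would also be natural to compute the excess of the low-lying zeros in orthogonal and symplectic families of $L$-functions.

\section{Growth of the entire function and uniqueness sets}

\subsection{Passage to the limit}\label{limit}
Let $G\not\equiv0$ be a limit in law of an admissible family, and define $U$ from $G$ as $U_T$ was defined from $G_T$. When written multiplicatively in terms of $|G_T|$, the inequalities \eqref{osc}, \eqref{high} and \eqref{meansq} define closed sets of entire functions. The bounds $Cn^{-2}$ therefore pass to $G$.

By the Borel--Cantelli lemma, $G$ almost surely satisfies \eqref{osc} and \eqref{high} for all large $n$. For a limit of \eqref{GT}, the same is true of \eqref{meansq}. The multiplicative form of \eqref{osc} forces $G(iR)\ne0$. Iterating \eqref{osc} with steps $n\mapsto n+\lfloor n^{2/5}\rfloor$, we obtain
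\begin{equation}\label{Wsmall}
W(y)=o(\log y)\quad\text{almost surely.}
\end{equation}
Only Lemma \ref{lem-osc} is needed for \eqref{Wsmall}.

By \eqref{high}, there are points $z_n=x_n+in^{12}$ with $e^n\le x_n\le2e^n$ and
\begin{equation}\label{zn}
U(z_n)\ge n+W(e^n)-Cn^{2/5}.
\end{equation}
By Lemma \ref{lem-clt}, the probability that $W(e^{jn})>\sqrt{jn}$ for some $j\le k$ converges to the probability that Brownian motion exceeds $\sqrt{2j}$ at some integer time $j\le k$. The latter tends to $1$ as $k\to\infty$. Hence $W(e^n)>\sqrt n$ infinitely often, almost surely, and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\big(U(z_n)-\log|z_n|\big)=+\infty.
\end{equation}

\subsection{Derivation of Theorem \ref{thm-growth}}
By Proposition \ref{prop-zeta} and Hurwitz's theorem, every zeta-process is the zero set $X$ of a limit $G$ of \eqref{GT}, and $G\not\equiv0$ by the normalization. For a mock-Gaussian process, take $G$ from Proposition \ref{prop-mock}. In both cases, almost surely,
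\begin{equation}\label{poly}
|G(z)|\le C(1+|z|)^3e^{\pi|\Im z|},
\end{equation}
with a random $C$. In the first case, apply the sub-mean value inequality on unit discs to \eqref{meansq} and use \eqref{Wsmall}. In the second case, $e^{i\pi z}G(z)/(z+i)^2$ has order less than $2$ and is bounded on the boundary of each upper quadrant, so the Phragm\'en--Lindel\"of principle applies.

By \eqref{poly}, $G$ belongs to the Cartwright class. Thus $G_X$ is well-defined and $G=ce^{iaz}G_X$ with $a$ real, see \cite[Lectures 16, 17]{Lev}. The symmetry $|G(\bar z)|=|G(z)|$ gives $a=0$. Consequently $W_X-W$ is a constant, and the central limit theorem follows from Lemma \ref{lem-clt}. Note that $X$ is infinite, by \eqref{Wsmall}.

Put $y=n^{12}$. The function $e^{i\pi z}G(z)\big(2iy/(z-\bar z_n)\big)^4$ lies in the Hardy space $H^2$ of the upper half-plane. Evaluating it at $z_n$, we get
$$
e^{2U(z_n)}\le\frac1{4\pi y}\int_\R|G(t)|^2\frac{(2y)^8}{|t-\bar z_n|^8}\,dt .
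$$
The left-hand side tends to infinity. By \eqref{poly}, the set $|t-x_n|>e^n/2$ contributes $o(1)$. The weight is bounded and has integral $O(y)$. Therefore both the $L_2$-norm and the maximum of $|G|$ on $[0,e^{n+1}]$ are at least $ce^{U(z_n)}$. Together with \eqref{zn}, this gives the lower bounds in \eqref{max} and \eqref{fine}.

The upper bounds are given by \eqref{mockup} for a mock-Gaussian process, and by \eqref{meansq} and the sub-mean value inequality for a zeta-process. The passage from $R=e^n$ to arbitrary $R$ changes $W$ by $O(n^{1/3})$, in view of \eqref{osc}. \qed

\subsection{Derivation of Theorems \ref{mainthm} and \ref{thm-mock}}
By \eqref{poly}, $G$ has type at most $\pi$. By \eqref{max}, $G(t)/(1+t^2)$ lies in $L_r$ for every $r>1$. For a zeta-process, \eqref{fine}, \eqref{Wsmall} and the Cauchy--Schwarz inequality give $\int_{-R}^R|G|\le R^{3/2+o(1)}$, so that $G(t)/(1+t^2)\in L_1$. The second claim follows.

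For the first claim, let $f\in\BB_\infty$ vanish on $X\setminus\lambda$. Then $|f(z)|\le Ce^{\pi|\Im z|}$, and $h(z)=(z-\lambda)f(z)/G(z)$ is entire. By \eqref{poly}, $h$ is a quotient of bounded analytic functions in each of the two half-planes. By \eqref{Wsmall}, $|h(iy)|\le|y|^{1+o(1)}$ as $y\to\pm\infty$.

Krein's theorem \cite[Lecture 16]{Lev} says that an entire function which is such a quotient in both half-planes has exponential type, equal to the larger of the two numbers $\limsup_{y\to+\infty}y^{-1}\log|h(\pm iy)|$. Hence $h$ has type zero. Being polynomially bounded on a line, it is a polynomial.

If $h\not\equiv0$, then $|G(z)|\le C|z|e^{\pi|\Im z|}$ for large $|z|$, which contradicts \eqref{limsup}. Thus $f=0$. \qed

\subsection{Derivation of the corollaries}
Suppose that Corollary \ref{cor-finite} fails for some $\eps$ along $R_k\to\infty$ and $T_k\to\infty$. Passing to a subsequence and using Skorokhod's representation, we may assume that $X_{T_k}\to X$ almost surely. With probability at least $\eps$, a violating function $f_k$ exists for infinitely many $k$. A limit point of the $f_k$ is a non-zero function in $\BB_\infty$ that vanishes on $X$ with at most one particle removed. This contradicts Theorem \ref{mainthm}.

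In Corollary \ref{cor-rigid}, let $k=\#(X\cap D)$. The space in question contains $P(z)G(z)/\prod_{\lambda\in X\cap D}(z-\lambda)$ for every polynomial $P$ of degree at most $k-2$. It is reduced to zero by $k-1$ further vanishing conditions. Its dimension is therefore $k-1$. To recover the number of particles in an arbitrary bounded set from the particles outside it, apply the formula to a larger disc that contains one of the outside particles. \qed

\section{Extreme values from finitely many Gaussian moments}

\subsection{Two consequences of condition (M)}
In this subsection $N$ is even, $N\eta<B$, and all test functions lie in $\Phi_\eta$.

\begin{lemma}\label{lem-sup}
Let a family \eqref{family} satisfy $\|\varphi_z\|\le\sigma$ on a disc, and let $D$ be the concentric disc of half the radius. Then
$$
\Prob^*\Big(\sup_{z\in D}|\xi_T(\varphi_z)|>a\Big)\le8\Big(\frac{N\sigma^2}{ea^2}\Big)^{N/2}.
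$$
\end{lemma}

\begin{proof}
The function $\xi_T(\varphi_z)^N$ is subharmonic, so its supremum on $D$ is at most four times its average on the larger disc. Take expectations, pass to the limit by dominated convergence, and use the bound $(N-1)!!\le2(N/e)^{N/2}$.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $F$ be an entire function of $m$ variables, of exponential type at most $\Delta$ in each, with $|F|\le1$ on $\R^m$. If $\|\varphi_1\|,\dots,\|\varphi_m\|\le\sigma$, then
$$
\limsup_{T\to\infty}\Big|\E F\big((\xi_T(\varphi_k))_{k\le m}\big)-\E F\big((\xi_\infty(\varphi_k))_{k\le m}\big)\Big|\le2\Big(\frac{e\Delta^2m^2\sigma^2}N\Big)^{N/2}.
$$
\end{lemma}

\begin{proof}
By Bernstein's inequality, $F(s)$ differs from its Taylor polynomial of degree $N-1$ by at most $(\Delta\sum|s_k|)^N/N!$. The expectations of the polynomial agree in the limit. For either process, the expectation of the remainder is, in the limit, at most $(\Delta m\sigma)^N(N-1)!!/N!$. Finally, $N!/(N-1)!!\ge(N/e)^{N/2}$.
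\end{proof}

\subsection{Proofs of Lemmas \ref{lem-osc} and \ref{lem-clt}}
In both proofs we take $\delta=1/n$.

The rectangle in \eqref{osc} is covered by $O(n^{2/5})$ discs, each with a centre $z'$ in the rectangle and radius $\Im z'/4$. On the doubled discs,
$$
|e_z(u)-e_{iR}(u)|\le\min\big(CuRe^{2n^{2/5}},\ 2e^{-\pi uR}\big),
$$
whence $\|w_\delta(e_z-e_{iR})\|^2\le Cn^{2/5}$. Apply Lemma \ref{lem-sup} to each disc, with $N=20$ and $a=n^{1/3}-1$. The total exceptional probability is $O(n^{2/5-8/3})=O(n^{-2})$. The exceptional probability in (A) is $O(Rn^2e^{-2\pi R/n})$. Lemma \ref{lem-osc} is proved, and with it \eqref{Wsmall}.

For Lemma \ref{lem-clt}, let $y_1=e^{\sqrt n}$ and $\varphi_j=w_\delta(e_{i\exp(jn)}-e_{iy_1})$. Then $\|\varphi_j+\ind_{[e^{-jn},\,1/y_1]}\|=O(1)$. The covariance of $\xi_\infty(\varphi_j)$ and $\xi_\infty(\varphi_l)$ is therefore $\frac n2\min(j,l)+O(\sqrt n)$.

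Apply Lemma \ref{lem-transfer} to $F(s)=\exp(i\sum a_js_j/\sqrt n)$, with an even $N\sim Bn/4$. By (A), we may replace $\xi_T(\varphi_j)$ by $U_T(ie^{jn})-U_T(iy_1)$. Both steps produce errors that tend to $0$ as $n\to\infty$. The probability that $G$ vanishes at one of the points involved also tends to $0$. Hence the characteristic function of $\big((W(e^{jn})-W(y_1))/\sqrt{n/2}\big)_{j\le k}$ has the required limit. It remains to note that $W(y_1)=o(\sqrt n)$, by \eqref{Wsmall}. \qed

\subsection{Decomposition in frequency}
We turn to Lemma \ref{lem-high}. Set
$$
y=n^{12},\qquad\delta=n^{-10},\qquad j=\lceil n^{2/5}\rceil,\qquad u_k=e^{j+k}/R .
$$
Let $m$ be the largest integer with $u_m\le1/y$, so that $m=n-j-\lceil12\log n\rceil$. Put $I_k=(u_{k-1},u_k]$ for $1\le k<m$, and $I_m=(u_{m-1},\infty)$. For finite $T$, and also for $T=\infty$, define
$$
Y_0(x)=\xi_T\big(w_\delta(\ind_{[0,u_0]}e_{x+iy}-e_{iR})\big),\qquad Y_k(x)=\xi_T(w_\delta\ind_{I_k}e_{x+iy}),
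$$
and $Z_k(x)=Y_1(x)+\dots+Y_k(x)$. By (A), outside an event with $\Prob^*\le e^{-n^2}$,
\begin{equation}\label{decomp}
U_T(x+iy)-U_T(iR)\ge Y_0(x)+Z_m(x)-1\qquad\text{for }R\le x\le2R.
\end{equation}

Cover the segment $[R,2R]+iy$ by $O(e^j)$ discs of radius $1/u_0$ centred on it. On the doubled discs, the test function of $Y_0$ is at most $C\min(uR,1)$ in modulus for $u\le u_0$, and at most $e^{-2\pi uR}$ for $u>u_0$. Its squared norm is thus at most $Cj$. Lemma \ref{lem-sup}, with $N=2j$ and a sufficiently large constant $C_1$, gives
\begin{equation}\label{low}
\Prob^*\Big(\sup_{R\le x\le2R}|Y_0(x)|>C_1j\Big)\le Ce^{-j}.
\end{equation}
It remains to find a point $x$ at which $Z_m(x)\ge m-Cn^{1/3}$.

\subsection{The Gaussian computation}
In this subsection $T=\infty$. The fields $Y_1,\dots,Y_m$ are independent and stationary, with covariances
$$
c_k(d)=\frac12\int_{I_k}w_\delta(u)^2e^{-4\pi uy}\cos(2\pi ud)\frac{du}u .
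$$
The variances $c_k(0)$ lie between two positive constants, and $c_k(0)=\frac12+O(e^{k-m})$. Hence $V_k=\operatorname{Var}Z_k(x)=k/2+O(1)$. The factor in front of the cosine decreases in $u$, so the second mean value theorem gives
\begin{equation}\label{cov}
|c_k(d)|\le\frac1{u_{k-1}|d|}.
\end{equation}

Introduce the tubes $\mathcal T(a)=\{s\in\R^m:|s_k-2V_k|\le a\text{ for all }k\}$, and put $b=n^{1/3}$. Let $\kappa$ be the probability density proportional to $(\sin t/t)^{2n^2}$. Its mass outside $[-1,1]$ is at most $e^{-cn^2}$. The function $F=\ind_{\mathcal T(b+1)}*\kappa^{\otimes m}$ takes values in $[0,1]$, has type $2n^2$ in each variable, and satisfies
\begin{equation}\label{sandwich}
\tfrac12\ind_{\mathcal T(b)}\le F\le\ind_{\mathcal T(b+2)}+e^{-cn^2}.
\end{equation}
Write $F_x=F(Z_1(x),\dots,Z_m(x))$ and $q=\E F_x$.

Tilting the measure by $e^{2Z_m-2V_m}$ centres the variables $Z_k-2V_k$. Brownian motion stays in $[-b,b]$ up to time $V_m$ with probability at least $ce^{-CV_m/b^2}$. Therefore
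\begin{equation}\label{first}
q\ge ce^{-2V_m-2b-CV_m/b^2}\ge e^{-m-Cn^{1/3}}.
\end{equation}

Now take integers $x,x'\in[R,2R]$. Let $r$ be the least integer in $[0,m]$ with $u_r|x-x'|\ge n^6$, and let $r=m$ if there is none. For $k>r$, we have $|c_k(x-x')|\le n^{-6}$ by \eqref{cov}. On the square $[-n,n]^2$, the joint density of $(Y_k(x),Y_k(x'))$ is then at most $1+Cn^{-4}$ times the product of its marginals. A path in $\mathcal T(b+2)$ has all its increments in $[-n,n]$. So, when both paths lie in this tube, their increments with $k>r$ may be treated as independent, at the cost of a factor $1+Cn^{-3}$.

If $r=0$, this gives
\begin{equation}\label{far}
\E F_xF_{x'}\le(1+Cn^{-3})q^2+e^{-cn^2}.
\end{equation}

Let $r\ge1$. If both paths lie in $\mathcal T(b+2)$, then $Z_r(x)\ge2V_r-(b+2)$, and $Z_m-Z_r\ge2(V_m-V_r)-2(b+2)$ at both points. A centred Gaussian variable of variance $V$ is at least $2V-a$ with probability at most $e^{-2V+2a}$. Using \eqref{first}, we obtain
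\begin{equation}\label{near}
\E F_xF_{x'}\le e^{-2m+r+Cb}+e^{-cn^2}\le q^2e^{r+Cn^{1/3}}.
\end{equation}
For these pairs, the definition of $r$ gives $e^r\le Cn^6Re^{-j}/(1+|x-x'|)$. The sum of \eqref{near} over all of them is therefore at most $Cn^7e^{Cn^{1/3}-j}(Rq)^2$, which is less than $n^{-3}(Rq)^2$ for large $n$.

Let $H=\sum F_x$, the sum being over the integers in $[R,2R]$, and let $M=\E H$. By \eqref{first}, $M\asymp Rq\to\infty$. From \eqref{far} and \eqref{near} we conclude that
\begin{equation}\label{var}
\E(H-M)^2\le Cn^{-3}M^2.
\end{equation}

\subsection{Conclusion of the proof of Lemma \ref{lem-high}}
Apply Lemma \ref{lem-transfer} to $F_x$ and to $F_xF_{x'}$. There are at most $2n$ variables, $\Delta=2n^2$ and $\sigma^2\le n$. We may take $N=2n^9$, since $2\delta N=4/n<B$. Each error is at most $e^{-n^2}$.

Thus \eqref{var}, with the same number $M$, holds for $\xi_T$ in the upper limit as $T\to\infty$. By Chebyshev's inequality, $\Prob^*(H<M/2)\le Cn^{-3}$. If $H\ge M/2$, then by \eqref{sandwich} some path lies in $\mathcal T(b+2)$, and at the corresponding point $Z_m(x)\ge m-Cn^{1/3}$. Together with \eqref{decomp} and \eqref{low}, this proves Lemma \ref{lem-high}. \qed

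\section{Mock-Gaussian point processes on the line}

This section proves Proposition \ref{prop-mock}.

\subsection{Regularized linear statistics}
Majorizing the indicator of a unit interval by a Schwartz function with small spectrum, we see that the expected number of particles in a unit interval is uniformly bounded. Hence $\sum_{\lambda\in X}(1+|\lambda|)^{-3/2}<\infty$ almost surely.

Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and $\widehat\chi$ compactly supported. Define $\overline S_f$ as the limit in probability of $\overline S_{f\chi(\cdot/r)}$ as $r\to\infty$, whenever this limit exists. The definition is linear in $f$. For continuous $f=O(t^{-2})$ it gives $S_f-\int f$.

For $\varphi\in\Phi_{B/3}$, put
$$
f_\varphi(t)=-\Re\int_0^\infty\varphi(u)e^{-2\pi iut}\frac{du}u .
$$
Then $f_\varphi\in L_2$ and $\int|u||\widehat f_\varphi|^2du=\|\varphi\|^2$. If $\varphi\in\Phi_\eta$, the Schwartz functions $f_\varphi\chi(\cdot/r)$ converge to $f_\varphi$ in $L_2$, and their spectra lie in $|u|\le\eta+o(1)$. By the mock-Gaussian property, the limit $\xi(\varphi)=\overline S_{f_\varphi}$ exists in $L_N(\Prob)$ for every even $N$ with $N\eta<B$. Condition (M) follows by polarization.

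\subsection{The entire function}
For $z=x+iy$ and $z'$ in the upper half-plane, Frullani's integral gives
\begin{equation}\label{frullani}
\log\Big|\frac{z-t}{z'-t}\Big|=f_{w_\delta(e_z-e_{z'})}(t)+r_z(t)-r_{z'}(t),
\end{equation}
where $r_z(t)=-\Re\int_0^\infty(1-w_\delta(u))e^{2\pi iu(z-t)}du/u$. Write $e^{-2\pi uy}/u=2\pi\int_y^\infty e^{-2\pi uv}dv$ and integrate by parts twice in $u$. This yields
\begin{equation}\label{rz}
|r_z(t)|\le\frac{e^{-2\pi\delta y}}{\delta^2|z-t|^2}.
\end{equation}
Moreover $\int r_z=0$, because $\widehat r_z$ vanishes near the origin.

Let $g(t)=t/(1+t^2)$, and consider the product
$$
G_1(z)=\prod_{\lambda\in X}\frac{\lambda-z}{\lambda-i}\,e^{(z-i)g(\lambda)} .
$$
It converges absolutely and has order at most $3/2$. We have $\log|G_1(z)|=S_f$ for the function $f(t)=\log|(z-t)/(i-t)|+xg(t)$, which is $O(t^{-2})$ and has integral $\pi(y-1)$. By \eqref{frullani} and linearity, $\overline S_g$ exists.

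Set $G(z)=G_1(z)\exp(-z\overline S_g)$. Then $|G(\bar z)|=|G(z)|$, the modulus $|G(x+iy)|$ increases with $y\ge0$, and
\begin{equation}\label{Urep}
U(z)-U(z')=\xi\big(w_\delta(e_z-e_{z'})\big)+S_{r_z}-S_{r_{z'}} .
\end{equation}
By continuity, \eqref{Urep} almost surely holds for all $z,z'$ at once. On the rectangle $\Pi$, the bound \eqref{rz} gives
$$
|S_{r_z}|\le\delta^{-2}e^{-2\pi\delta y_1}\sum_{\lambda\in X}\max(1,|\lambda|-R)^{-2}.
$$
The sum has expectation $O(R)$, and (A) follows from Markov's inequality.

\subsection{The upper bound on the real axis}
Fix $\eps\in(0,1)$. Put $y=\eps n$ and $\delta=1/y$, and choose an even $N_1\sim By/4$. In this subsection $C_0$ denotes absolute constants. By monotonicity, $U(x)\le U(x+iy)+\pi y$. We estimate $U(x+iy)-U(iR)$ for $|x|\le R$ by means of \eqref{Urep}.

Let $f_0\ge\ind_{[0,1]}$ be a Schwartz function with spectrum in $[-1,1]$. The statistic associated with $f_0(t/y-l)$ has bounded variance. Its moment of order $N_1$ shows that $[ly,(l+1)y]$ contains more than $C_0y$ particles with probability at most $(CN_1/y^2)^{N_1/2}\le e^{-cn\log n}$. We apply this to all such intervals that meet $[-2R,2R]$. By \eqref{rz}, the remaining particles contribute at most $4y^2\sum_{|\lambda|>2R}\lambda^{-2}$, and this sum has expectation $O(n^2/R)$. Hence, outside events with summable probabilities,
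$$
|S_{r_{x+iy}}|+|S_{r_{iR}}|\le C_0y\qquad\text{for }|x|\le R.
$$

Split $w_\delta(e_z-e_{iR})$ into its parts on $u\le n^{-2}$ and on $u>n^{-2}$. Cover $[-R,R]+iy$ by $O(R)$ unit discs centred on it, and use Lemma \ref{lem-sup}.

The first part has squared norm at most $\frac12\log(R/n^2)+O(1)\le n/2$. With $N=2n$ and $a=(1+\eps)n$, the exceptional probability is at most $8e^{-n}(1+\eps)^{-2n}$ per disc. The second part has squared norm $O(\log n)$. With $N=N_1$ and $a=\eps n$, the exceptional probability is at most $e^{-cn\log n}$ per disc.

Both bounds remain summable after multiplication by $R$. So, almost surely, $\max_{|x|\le R}U(x)\le W(R)+(1+C_0\eps)n$ for all large $n$. Since $\eps$ is arbitrary, Proposition \ref{prop-mock} is proved. \qed

\section{The zeta-function. Conclusion of the proof of Theorem \ref{mainthm}}

It remains to prove Proposition \ref{prop-zeta}. Uniformly on compact sets, $U_T=\log|\zeta_T|+\log c_T+o(1)$. The functional equation and Stirling's formula give
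\begin{equation}\label{fe}
|G_T(\bar z)|=(1+o(1))|G_T(z)| ,
\end{equation}
again locally uniformly. This proves the symmetry of the limits.

\subsection{Three results from analytic number theory}
All three results are unconditional.

The first is Selberg's density theorem \cite[Theorem 9.19(C)]{Ti}. Uniformly in $\sigma\ge1/2$, the number of zeros with $\beta\ge\sigma$ and $0<\gamma\le T$ is
\begin{equation}\label{density}
O\big(T^{1-(\sigma-1/2)/4}\log T\big).
\end{equation}

The second is Selberg's explicit formula \cite[Theorem 14.20]{Ti}. With $V=T^\delta$,
\begin{multline}\label{explicit}
\frac{\zeta'}\zeta(s)=-\sum_k\frac{\Lambda(k)}{k^s}w_\delta\Big(\frac{\log k}L\Big)+\frac{V^{2(1-s)}-V^{1-s}}{(1-s)^2\log V}\\
+\frac1{\log V}\sum_\rho\frac{V^{\rho-s}-V^{2(\rho-s)}}{(s-\rho)^2},
\end{multline}
where $\rho$ runs over all zeros, including the trivial ones.

The third is the mollified mean square of Levinson and Conrey, which we take from Young \cite[Lemma 3]{Yo}; the smooth weight is removed as in Section 2 of that paper. Fix $\theta\in(0,1/2)$ and an integer $k\ge1$. For real $x$, set
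$$
\psi_k(x)=\sum_{d\le T^\theta}\frac{\mu(d)}{d^{s(x)}}\Big(1-\frac{\log d}{\theta L}\Big)^k .
$$
Then, locally uniformly in $x$ and $y$,
\begin{multline}\label{levinson}
\lim_{T\to\infty}\E|\zeta_T(x+iy)\psi_k(x)|^2\\
=1+\frac1\theta\int_0^1e^{-4\pi yv}dv\int_0^1\big(ku^{k-1}-2\pi y\theta u^k\big)^2du .
\end{multline}

\subsection{Admissibility}
Take $B=1$ and, with $p$ running over the primes, set
$$
\xi_T(\varphi)=\Re\sum_p\varphi\Big(\frac{\log p}L\Big)p^{-1/2+i\tau}.
$$
Expand a joint moment of order at most $N$, with test functions in $\Phi_\eta$. There are $O(T^{N\eta})$ terms, each of the form $O((ab)^{-1/2})\,\E(a/b)^{i\tau}$ with natural $a,b$. If $a\ne b$, then $\E(a/b)^{i\tau}=O(\sqrt{ab}/T)$, so these terms contribute $O(T^{N\eta-1})=o(1)$.

The terms with $a=b$ give the moment obtained by replacing the $p^{i\tau}$ with independent variables uniform on the unit circle. In that model the summands are $O(1/L)$, uniformly in $p$. The covariances converge to those of $\xi_\infty$, by the estimate $\sum_{p\le t}p^{-1}\log p=\log t+O(1)$. All higher cumulants therefore tend to zero. The bounds are uniform when $|\varphi(u)|\le u$, and (M) is proved.

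For (A), introduce the sum
$$
\Sigma=\sum_{\lambda\in X_T}\frac{e^{\pi|\Im\lambda|/4}}{\max(1,|\Re\lambda|-R)^2}.
$$
By \eqref{density} and the symmetry of the zeros, at most $CTLe^{-\pi a/2}$ zeros with $0<\gamma\le2T$ have $|\Im\lambda|\ge a$. For each zero, the average over $\tau$ of $\max(1,|\Re\lambda|-R)^{-2}$ is $O(R/(TL))$. The remaining zeros contribute $o(1)$, since the numerators never exceed $T^{1/16}$. Thus $\E\Sigma\le CR+o(1)$.

By Markov's inequality, outside an event of the size allowed in (A), we have $\Sigma\le c\delta^2e^{2\pi\delta y_1}$, with a small absolute constant $c$. Since $\delta\le1/16$, no particle then has both $|\Re\lambda|\le R+1$ and $\Im\lambda\ge y_1-1$. Consequently,
$$
|x+iv-\lambda|\ge\max(1,|\Re\lambda|-R)\qquad\text{for }|x|\le R,\ v\ge y_1 .
$$

For $z=x+iy\in\Pi$, integrate \eqref{explicit} along the horizontal half-line from $s(z)$ to $+\infty$. The pole and the trivial zeros contribute $o(1)$. We obtain
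$$
\log|\zeta_T(z)|=\Re\sum_{k\ge2}\frac{\Lambda(k)}{\log k}w_\delta\Big(\frac{\log k}L\Big)k^{-s(z)}+E(z)+o(1),
$$
where
$$
|E(z)|\le\frac1{\pi\delta}\sum_{\lambda\in X_T}\int_y^\infty\frac{e^{4\pi\delta|\Im\lambda|-2\pi\delta v}}{|x+iv-\lambda|^2}\,dv\le\delta^{-2}e^{-2\pi\delta y_1}\Sigma\le c .
$$
In the difference of the main terms at $z$ and $z'$, the primes give exactly $\xi_T(w_\delta(e_z-e_{z'}))$.

Let $D(z)$ be the sum over the higher prime powers, before taking the real part. The mean value theorem for Dirichlet polynomials gives $\E|D'(z)|^2=O(L^{-2})$ for $\Im z\ge0$. By subharmonicity, $\sup_\Pi|D'|\to0$ in probability. Condition (A) is proved.

\subsection{The mean square estimate}
We use a mollifier so short that it hardly varies on $[-R,R]$. Set
$$
\theta=e^{-n^{2/5}}/R,\qquad y_0=\frac n{2\pi\theta}.
$$
Then $R\le y_0\le Re^{2n^{2/5}}$. At $y=y_0$, the right-hand side of \eqref{levinson} with $k=n$ is at most
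$$
1+\frac n2\int_0^1u^{2n-2}(1-u)^2du\le1+n^{-2}.
$$
With $k=n+1$ it is at most $2$, because $0\le(n+1)u^n-nu^{n+1}\le1$. For $0\le y\le R$ and $k=n$, it is at most $1+n^2/\theta$.

We also have $\E\,\zeta_T(iy_0)\psi_n(0)\to1$. Indeed, insert the approximation $\zeta(s)=\sum_{l\le T}l^{-s}+O(T^{-1/2})$, see \cite[Theorem 4.11]{Ti}. The term $l=d=1$ gives $1$, and everything else gives $O(T^{(\theta-1)/2})$. Hence
$$
\limsup_{T\to\infty}\E|\zeta_T(iy_0)\psi_n(0)-1|^2\le n^{-2}.
$$
Finally, $\psi_n'=2\pi i\theta(\psi_n-\psi_{n+1})$. Markov's inequality now shows that, outside an event with $\Prob^*\le Cn^{-2}$,
\begin{gather}
|\zeta_T(iy_0)\psi_n(0)|\ge\frac12,\qquad\int_{-R}^R|\zeta_T(x+iy_0)\psi_n'(x)|\,dx\le n^2R\theta,\label{moll1}\\
\int_0^R\int_{-R}^R|\zeta_T(x+iy)\psi_n(x)|^2\frac{dx\,dy}{1+y^2}\le\frac{n^4R}\theta .\label{moll2}
\end{gather}

Admissibility has been proved, so we may assume \eqref{osc} as well. Then $|\zeta_T(iy_0)|\le2e^{2n^{1/3}}|\zeta_T(x+iy_0)|$ for $|x|\le R$. For such $x$ and large $n$, \eqref{moll1} gives
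$$
|\zeta_T(iy_0)|\,|\psi_n(x)-\psi_n(0)|\le2n^2e^{2n^{1/3}-n^{2/5}}\le\frac14 .
$$
It follows that
$$
|\psi_n(x)|^{-1}\le4|\zeta_T(iy_0)|\le8e^{n^{1/3}}|\zeta_T(iR)|\qquad\text{for }|x|\le R.
$$
Since $R/\theta=\exp(2n+n^{2/5})$, substituting this bound into \eqref{moll2} proves \eqref{meansq}.

\subsection{Tightness}
Fix $r\ge1$ and $\eps>0$. Choose $n_0$ so that the exceptional probabilities for \eqref{osc} and \eqref{meansq}, summed over $n\ge n_0$, are less than $\eps$. Then choose $n_1$ with $e^{n_1}\ge2\max(r,e^{n_0})+2$.

Suppose that \eqref{osc} holds for $n_0\le n\le n_1$ and that \eqref{meansq} holds for $n=n_1$. By \eqref{fe} and the sub-mean value inequality, the function $G_T/G_T(ie^{n_0})$ is bounded by a deterministic constant on the disc $|z|\le e^{n_1}-1$. It equals $1$ at $ie^{n_0}$. By Montel's theorem, its maximum modulus on the unit disc is then bounded below by a positive deterministic constant.

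Thus $\max_{|z|\le r}|G_T|$ is bounded by a deterministic constant outside an event with $\Prob^*\le\eps$. This holds for every $r$ and $\eps$, so the family $G_T$ is tight.

Proposition \ref{prop-zeta} is proved, and the proofs of Theorems \ref{mainthm}, \ref{thm-mock} and \ref{thm-growth} are complete. \qed

\end{document}
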